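\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Keys}{\mathcal{K}}
\newcommand{\Slacks}{\mathcal{B}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\varepsilon}

\title{Credit-Based Reasoning for a Tight Lower Bound\\ on Dynamic Fractional Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query cost of dynamic fractional cascading on pointer machines. Since 1990 it has been possible to locate a value in $k$ changing sorted lists, arranged along a path of a bounded-degree graph, in $O(\log n+k\log\log n)$ steps. The best previous lower bound, due to Afshani, is $\Omega(\log n\sqrt{\log\log n})$ for $k=\Theta(\log n)$. We prove a matching bound of $\Omega(k\log\log n)$ for deterministic structures. It holds for all $k$ between $\log n/\log\log n$ and $2^{(\log n)^{1/2-\eps}}$, and for update costs up to $2^{(\log n)^{1/2-\eps}}$. Updates and queries may both be amortised, and queries may reorganise the memory. The bound also holds for insertion-only structures with worst-case costs. The proof adapts the non-negative amortisation credits used to compare the efficiency of concurrent processes, and combines them with an encoding argument for harmonically distributed list sizes.
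\end{abstract}

\section{Introduction}

We study the cost of searching for \emph{one value} in \emph{many sorted lists} when the lists keep changing. In \emph{fractional cascading}, introduced by Chazelle and Guibas \cite{CG86}, the lists sit at the vertices of a graph of bounded degree. A query asks for the predecessor of a value in each of the $k$ lists along a path. If the lists are fixed and have total size $n$, then $O(\log n+k)$ steps suffice. If they admit insertions and deletions, the best known bound is $O(\log n+k\log\log n)$, by Mehlhorn and N\"aher \cite{MN90}. Whether updates must slow down every step of the search in this way is a question as old as the technique.

\subsection{Scenario:}

Suppose that the graph is a complete binary tree of height $\Theta(\log n)$, that queries run from the root to a leaf, and that updates take polylogarithmic time. The optimal query time on a pointer machine is known to lie between
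\begin{equation}\label{eq:known}
  \Omega\bigl(\log n\sqrt{\log\log n}\bigr)\qquad\text{and}\qquad O(\log n\log\log n),
\end{equation}
where the lower bound is due to Afshani \cite{Afshani21}. This leaves two kinds of improvement open. The factor $\log\log n$ might be reduced. Alternatively, on longer paths, a structure might pay a larger start-up cost and then only a constant per list. We exclude both, by proving that the amortised query cost $Q$ satisfies
\begin{equation}\label{eq:goal}
  Q=\Omega(k\log\log n)\qquad\text{whenever}\qquad \frac{\log n}{\log\log n}\le k\le 2^{(\log n)^{1/2-\eps}}.
\end{equation}
The precise statement is Theorem~\ref{thm:main}.

Our adversary fills a number of levels of the tree with evenly spaced keys. Each such level has a random \emph{slack} $b$, and receives a fraction $2^{-b}$ of the keys it could hold. Dense levels are filled first. Sparse levels come later, and need too few insertions to pay for rewriting the memory built for the dense ones. Each slack carries $\Theta(\log\log n)$ bits of information. We show that a query must spell out a constant fraction of these bits through the pointers it follows.

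\subsection{Main Challenges:}

The first obstacle is \emph{amortisation}. A structure may save up during the dense fills and rebuild itself after the sparse ones. It may also use one expensive query to prepare for many cheap ones.

We handle this with an idea from the work of Francalanza, DeVries and Hennessy \cite{FDH14} on resource management in the $\pi$-calculus. They compare processes using a \emph{credit} that absorbs temporary inefficiency but may never become negative. To refute a claim of efficiency for every initial credit, they repeat a round trip that restores the contents of a buffer and loses credit each time. We use such round trips constructively. Our adversary performs them for as long as any exists, and so reaches a state in which the structure cannot afford to overspend on any continuation.

The second obstacle is \emph{spare memory}. When a level of slack $b$ is filled, the memory may be about $2^b$ times larger than that level. The structure can thus prepare for many possible futures, and later select one by redirecting a single pointer. A query that follows this pointer obtains information about the slacks without paying for it.

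We overcome this by drawing the slack $b$ with probability proportional to $1/b$. If a redirected pointer lies far above an answer, we can name a cell below it in $O(b)$ bits and charge these to a path of $\Omega(b)$ cells. If it lies near the answer, it can only serve levels of similar depth and similar slack. Under the harmonic distribution such levels are rare, because every factor of two in the slack accounts for only a fraction $O(1/\log\log n)$ of the levels. In both cases we treat the cells visited by the query as use-once tokens, much like the affine permissions of \cite{FDH14}.

\subsection{Paper Structure:}

Section~\ref{sec:model} fixes the model and its notion of cost, and Section~\ref{sec:case} presents the hard instance. Section~\ref{sec:credit} turns amortised guarantees into bounds on the number of recently changed cells. Section~\ref{sec:char} shows that a cheap query gives a short description of the slacks. Section~\ref{sec:revisit} derives \eqref{eq:goal}. Section~\ref{sec:related} discusses related work and Section~\ref{sec:concl} concludes.

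\section{The Model}\label{sec:model}

An instance consists of a \emph{catalogue graph} and a finite universe $\Keys$ of real numbers, called \emph{keys}. Both are known in advance, and together they have at most $n$ vertices and keys. Every vertex has a list of keys, initially empty. An \emph{update} inserts a key into a list or deletes one. A \emph{query} gives a real number and a simple path of at most $k$ vertices. Its \emph{answers} are, for each vertex on the path, the largest key in its list that is below the given number, if there is one.

\begin{defi}[Pointer Structure]\label{def:structure}
A \emph{memory} is a finite directed graph of \emph{cells}, one of which is the \emph{root}. Each cell has at most $\Delta$ numbered outgoing pointers, where $\Delta$ is a constant. Every key has a cell of its own, which has no pointers and is present from the outset at no cost; we identify the key with this cell. Cells never disappear, and are ordered by creation.

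A \emph{pointer structure} deterministically maintains a memory, at the following costs.
\begin{itemize}
\item Initialisation and updates cost one for every cell that they create or whose pointers they change.
\item To serve a query, the structure exhibits a \emph{search tree}: a subtree of the current memory, directed away from the root, that contains all the answers. It may then change the memory. The cost is the size of the tree plus the number of cells created or changed.
\end{itemize}
\end{defi}

All other computation is free, and the structure may remember its entire history. This covers the usual pointer machines \cite{Tarjan79,Chazelle90} and the model of \cite{Afshani21}, up to constant factors. Indeed, a cell that stores a key can be given an extra pointer to that key's cell. Moreover, a machine can only store pointers that it has already obtained. Hence the old cells it visits during a query are connected to the root by pointers that were present when the query began.

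\begin{defi}[Credit]\label{def:credit}
Let $U,Q\ge1$. Give every update \emph{weight} $U$ and every query weight $Q$. The \emph{credit} after a sequence of operations is
\[
  nU+(\text{total weight})-(\text{total cost, including initialisation}).
\]
A structure has \emph{amortised costs $(U,Q)$} if the credit is never negative. It has \emph{worst-case costs $(U,Q)$} if initialisation costs at most $nU$ and no operation costs more than its weight.
\end{defi}

Logarithms are to base $2$. We write $\lambda=\lceil\log(\Delta+1)\rceil$, so that a cell reaches at most $2^{\lambda d}$ cells within distance $d$.

\section{A Case Study}\label{sec:case}

Fix $0<\eps\le1/4$, and assume that
\begin{equation}\label{eq:range}
  \frac{\log n}{\log\log n}\le k\le2^{(\log n)^{1/2-\eps}},\qquad U\le2^{(\log n)^{1/2-\eps}}.
\end{equation}
Throughout, $n$ is sufficiently large, and asymptotic notation hides a dependence on $\Delta$ and $\eps$ only. We use the constants $\theta=\eps/5$ and $\delta=1/(32\lambda)$, and the parameters
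\begin{align*}
  h&=\lfloor\min(k,\log n)/5\rfloor, & t&=\lfloor k/(4h+1)\rfloor, & H&=\lfloor\log(n/(2th^2))\rfloor,\\
  g&=\lceil\log^2h\rceil, & r&=\lceil h^{1/2-4\theta}\rceil, & \Lambda&=\lceil h^{1/2-3\theta}\log^2h\rceil.
\end{align*}
From \eqref{eq:range} we get $\log h=\Theta(\log\log n)$, $th=\Theta(k)$, $H\ge3h$ and $n\le4th^22^H$. Also $\log(tU)\le h^{1/2-5\theta+o(1)}$, so that
\begin{equation}\label{eq:orders}
  g+\log(tU)=o(r),\qquad r=o(\Lambda),\qquad\Lambda=o(h^{1-\theta}).
\end{equation}

\subsection{Keys and queries}

The catalogue graph has $t$ \emph{blocks}. Each is a complete binary tree of height $2h$, with vertices named by binary strings. For $p<t$ we glue a mirror copy to block $p$ along the leaves, and join the root of the copy to the root of block $p+1$. The maximum degree is $3$. A choice of one leaf in each block determines a simple path through all the blocks, with at most $t(4h+1)\le k$ vertices. If $k\le\log n$ then $t=1$, and the graph is just a binary tree.

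The \emph{levels} of a block are the depths $j$ with $h<j\le2h$. The \emph{slacks} are the elements of
\[
  \Slacks=\{\,b : b\text{ is a multiple of }r\text{ and }h^{1-\theta}\le b\le h/2\,\},
\]
and we put $L=|\Slacks|\le h$.

\begin{defi}[Keys]
A key of block $p$, level $j$ and slack $b$ is given by a vertex $v\in\{0,1\}^j$ of block $p$ and a string $u\in\{0,1\}^{H-b-j}$. Its value is the integer with binary expansion $u0^{b+j}$, plus a fraction in $(0,1)$ chosen to make all keys distinct. To \emph{fill} level $j$ of block $p$ at slack $b$ is to insert each of these $2^{H-b}$ keys into the list of its vertex.
\end{defi}

The universe $\Keys$ has at most $th^22^H\le n/2$ keys, and the graph has at most $t2^{2h+2}\le n/2$ vertices.

We only use queries of the form $q=(x,y_1,\dots,y_t)$, with $x\in\{0,1\}^H$ and $y_p\in\{0,1\}^{2h}$. Such a query searches for the integer $x+1$ along the path through the leaves $y_1,\dots,y_t$. A key $(v,u)$ of block $p$ \emph{matches} $q$ if $v$ is a prefix of $y_p$ and $u$ is a prefix of $x$. When a level has been filled at slack $b$, the answer at that level is its unique matching key of slack $b$.

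For keys $e,e'$ of one block, with levels $j,j'$ and slacks $b,b'$, let
\[
  \gap(e,e')=|j-j'|+|(b+j)-(b'+j')|.
\]
This is at least $|j-j'|$ and at least $|b-b'|$.

\begin{lem}[Matching]\label{lem:match}
Let $q$ be uniformly random, and let $e,e'$ be keys of slacks $b,b'$.
\begin{enumerate}
\item The key $e$ matches $q$ with probability $2^{b-H}$.
\item If $e,e'$ are in the same block, both match with probability at most $2^{-H+(b+b'-\gap(e,e'))/2}$.
\item If they are in different blocks, both match with probability at most $2^{-H-h/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j,j'$ be the levels. In (1), matching fixes $j+(H-b-j)$ bits of $q$. In (2), it fixes
\[
  \max(j,j')+\max(H-b-j,\,H-b'-j')=H-\tfrac12\bigl(b+b'-\gap(e,e')\bigr)
\]
bits. In (3), the key $e$ fixes $H-b\ge H-h/2$ bits, and $e'$ fixes $j'>h$ further bits in the leaf of its own block.
\end{proof}

\subsection{The harmonic distribution}

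A \emph{pattern} assigns a slack to every level of every block. A \emph{random pattern} chooses these slacks independently, taking $b\in\Slacks$ with probability $\pi(b)$ proportional to $1/b$. Since $\sum_{b\in\Slacks}1/b\ge\theta\ln h/(2r)$, we have
\begin{equation}\label{eq:pi}
  \pi(b)\le\frac{2r}{\theta\,b\ln h}\le h^{-1/2-3\theta}.
\end{equation}

\begin{defi}[Regular Block]
Let $b_j$ be the slack of level $j$ in a given block, and let $A_b=\{j:b_j=b\}$. The block is \emph{regular} if:
\begin{enumerate}
\item[(P1)] $|A_b|\le7h^{1/2-3\theta}$ for all $b\in\Slacks$;
\item[(P2)] for every level $j_0$, slack $b$ and integer $m$ with $r\le m\le b/2$,
\[
  \bigl|\{j:|j-j_0|\le m,\ |b_j-b|\le m\}\bigr|\le\frac{216\,m^2}{\theta\,b\ln h}+4\log h .
\]
\end{enumerate}
\end{defi}

\begin{lem}[Regularity]\label{lem:regular}
In a random pattern, any given block is regular with probability $1-o(1)$.
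\end{lem}

\begin{proof}
A sum $X$ of independent indicators satisfies $\Pr[X\ge R]\le2^{-R}$ whenever $R\ge6\,\mathbb{E}X$ \cite[Theorem 4.4]{MU05}. By \eqref{eq:pi}, the mean in (P1) is at most $h^{1/2-3\theta}$. In (P2) there are at most $3m$ levels and at most $3m/r$ slacks, each slack being at least $b/2$. The mean is therefore at most $36m^2/(\theta b\ln h)$. Each of the $O(h^3)$ conditions thus fails with probability at most $h^{-4}$.
\end{proof}

\section{A Credit-Based Schedule}\label{sec:credit}

Given a pattern, the adversary works in $L$ \emph{epochs}, one for each slack, in increasing order of slack. In the epoch of slack $b$ it fills, in a fixed order, all levels to which the pattern assigns $b$. Against a structure with amortised costs $(U,Q)$ it also performs the following additional operations.

\begin{defi}[Draining]
A \emph{detour} is a non-empty sequence of updates, and of queries of the above form, after which every list is as it was before. At a given point of a run, a detour is \emph{$\tau$-wasteful} if its cost would exceed $\tau$ times its weight. To \emph{drain at $\tau$} is to perform $\tau$-wasteful detours until there is none, always choosing the first in a fixed enumeration.
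\end{defi}

Draining at $\tau>1$ terminates, since each detour lowers the credit by more than $\tau-1$ and the credit is never negative. Put $\tau_i=1+i/(L+1)$. The adversary drains at $\tau_1$ before the first epoch, and ends the $i$-th epoch by draining at $\tau_{i+1}$. Against an insertion-only structure with worst-case costs $(U,Q)$, it does no draining. In both cases, what happens before an epoch depends only on the fills made before that epoch.

\begin{lem}[Exhausting the Credit]\label{lem:credit}
For every pattern, and for either kind of structure:
\begin{enumerate}
\item after the last epoch, every query $q$ costs at most $2Q$;
\item if the fills of epochs $i,\dots,L$ make $K$ insertions, these epochs together cost at most $8(L+1)KU$;
\item the whole run, including initialisation, costs at most $4(L+1)nU$.
\end{enumerate}
\end{lem}

\begin{proof}
For worst-case costs all three claims are immediate, so assume amortised costs. Claim (1) holds because a single query is a detour and $\tau_{L+1}=2$.

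For (2), let $C$ be the cost of these epochs and $W$ the weight of the detours in them. These detours are all $\tau_{i+1}$-wasteful, so $W\le C/\tau_{i+1}$. Append to the epochs $K$ deletions that undo the fills. The resulting sequence is empty or a detour, has weight $2KU+W$, and costs at least $C$. It starts at a point where no detour is $\tau_i$-wasteful. Hence
\[
  C\le\tau_i(2KU+W)\le4KU+\frac{\tau_i}{\tau_{i+1}}\,C .
\]
The claim follows from $1-\tau_i/\tau_{i+1}\ge1/(2(L+1))$.

For (3), let $C$ and $W$ refer to the whole run, so that $W\le C/\tau_1$. The fills make at most $n$ insertions and the credit is non-negative. Thus $C\le2nU+C/\tau_1$, which gives $C\le2(L+2)nU$.
\end{proof}

From now on we place a chain of $g+1$ unchanging cells above the root, and call its top the root. Every answer then has depth greater than $g$, and search trees after the last epoch have at most $2Q+g+1$ cells.

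We write $M_b$ for the memory at the start of the epoch of slack $b$, and $M$ for the final memory.

\begin{defi}[Recent Cells]
For $b\in\Slacks$, the set $R_b$ consists of the root, the cells created or changed in epochs of slack at least $b$, and the keys inserted by the fills of those epochs.
\end{defi}

The sets $R_b$ shrink as $b$ grows. A cell of $M$ outside $R_b$ already belongs to $M_b$, and has the same pointers in $M_b$ as in $M$.

\begin{lem}[Few Recent Cells]\label{lem:recent}
For every pattern, $|R_b|\le2^{H-b+r/4}$, and $M$ has at most $2^{H+r/4}$ cells.
\end{lem}

\begin{proof}
The fills of slack at least $b$ make at most $th2^{H-b}$ insertions. Apply Lemma~\ref{lem:credit}(2,3), together with $n\le4th^22^H$ and \eqref{eq:orders}.
\end{proof}

\section{Characterisation of Cheap Queries}\label{sec:char}

In this section we fix one block, and fix the slacks of all the other blocks arbitrarily. The words \emph{key}, \emph{level} and \emph{answer} refer to the fixed block only, as do the sets $A_b$. In particular $M_b$ is determined by the sets $A_\beta$ with $\beta<b$.

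\subsection{Typical queries}

A set $A$ of levels is \emph{admissible} at $b$ if none of them has been filled before the epoch of slack $b$, and $|A|\le7h^{1/2-3\theta}$. Let $M_b[A]$ be the memory that would result from this epoch if $A_b$ were $A$.

\begin{defi}[Offer]
A cell $c$ of $M_b$ \emph{offers} a key $e$ \emph{at $b$} if $e$ has slack $b$ and, for some admissible $A$, the cell $c$ reaches $e$ within distance $2g$ in $M_b[A]$.
\end{defi}

Offers at $b$ are determined by the sets $A_\beta$ with $\beta<b$. The number of keys that one cell offers at $b$ is at most
\[
  \omega=(h+1)^{7h^{1/2-3\theta}}\,2^{2\lambda g}=2^{o(\Lambda)}.
\]
For a query $q$, let $Z_b$ be the set of cells that reach in $M_b$, within distance $b$, a cell offering a matching key at $b$.

\begin{defi}[Typical Query]
A query is \emph{typical} for a pattern if the following hold for all $\beta,b,b'\in\Slacks$.
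\begin{enumerate}
\item[(T1)] Let $d\le h$. If a cell of $R_\beta$ reaches in $M$, within distance $d$, matching keys $e,e'$ of slacks $b,b'$ (possibly $e=e'$), then
\[
  \gap(e,e')+2\beta-b-b'\le r+4\lambda d .
\]
\item[(T2)] If a cell of $M_b$ lies in $R_\beta$ and reaches in $M_b$, within distance $2g$, a cell offering a matching key at $b$, then $\beta-b\le\Lambda$.
\item[(T3)] If a cell of $M_b$ lies in $R_b$ and offers two matching keys at $b$, their levels differ by at most $\Lambda$.
\item[(T4)] $|Z_b|\le2^{(\lambda+2)b}$.
\end{enumerate}
\end{defi}

\begin{lem}[Typicality]\label{lem:typical}
For every pattern, a uniformly random query is typical with probability $1-o(1)$.
\end{lem}

\begin{proof}
The pattern fixes the memories, the sets $R_\beta$ and the offers. Only the set of matching keys is random. We use Lemmas~\ref{lem:match} and~\ref{lem:recent}.

For (T1), fix $\beta$ and $d$. There are at most $2^{H-\beta+r/4+2\lambda d}$ triples of a cell in $R_\beta$ and two keys within distance $d$ of it. If such a triple violates the inequality, both keys match with probability at most $2^{-H+\beta-r/2-2\lambda d}$. The failure probability is thus at most $2^{-r/4}$.

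For (T2), fix $\beta>b+\Lambda$. The failure probability is at most
\[
  2^{H-\beta+r/4}\cdot2^{2\lambda g}\cdot\omega\cdot2^{b-H}\le2^{-\Lambda+o(\Lambda)}.
\]

For (T3), two keys of equal slack whose levels differ by more than $\Lambda$ have gap more than $2\Lambda$. For fixed $b$ the failure probability is therefore at most
\[
  2^{H-b+r/4}\cdot\omega^2\cdot2^{-H+b-\Lambda}=2^{-\Lambda+o(\Lambda)}.
\]

For (T4), the expected size of $Z_b$ is at most
\[
  2^{H+r/4}\cdot2^{\lambda b}\cdot\omega\cdot2^{b-H}=2^{(\lambda+1)b+o(b)},
\]
so Markov's inequality bounds the failure probability by $2^{-b/2}$.

A union bound over the $O(h^2)$ choices of parameters completes the proof.
\end{proof}

Consider the search tree of a query $q$ asked after the last epoch. It contains $h$ answers from our block, one for each level. Write $b(e)$ for the slack of an answer $e$. Ancestors, and distances to ancestors, refer to this tree.

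\begin{defi}[Footprint]
The \emph{footprint} of the block is the forest induced by its answers $e$ and their ancestors at distance at most $\delta b(e)$. Its number of cells is denoted by $S$.

An answer $e$ is \emph{shallow} if it has an ancestor in $R_{b(e)}$ at some distance $d$ with $g<d\le\delta b(e)$. Otherwise it is \emph{deep}.
\end{defi}

In Lemmas~\ref{lem:shallow}--\ref{lem:probe} we assume that the block is regular, that $q$ is typical, and that $S\le h\log h$.

\subsection{Shallow answers}

\begin{lem}[Few Shallow Answers]\label{lem:shallow}
There are $O(S/\log h)$ shallow answers.
\end{lem}

\begin{proof}
For each shallow answer, choose an ancestor as in the definition, and take the path from this ancestor down to the answer. Go through these paths in order of non-increasing length, and select each one that is disjoint from all those selected so far. Every path then meets a selected path that is at least as long.

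Consider a selected path of length $d$, ending in an answer $e$ of slack $b$. Let $e'$ be a shallow answer, of slack $b'$, whose path meets it and has length at most $d$. The top of either path reaches both answers within distance $2d\le h$, through a common cell. One of the two tops lies in $R_\beta$ for $\beta=\max(b,b')$. By (T1),
\[
  \gap(e,e')\le m,\qquad\text{where } m=r+8\lambda d .
\]
Since $d\le\delta b$ and $r\le b/4$, we have $m\le b/2$. So (P2) bounds the number of such $e'$ by
\[
  O\Bigl(\frac{r^2+d^2}{b\log h}+\log h\Bigr)=O\Bigl(\frac d{\log h}\Bigr),
\]
where we used $r^2\le b$ and $\log^2h<d\le b$. The selected paths are disjoint and lie in the footprint, so their lengths sum to at most $S$.
\end{proof}

\subsection{Deep answers}

Let $e$ be a deep answer of slack $b$. The root belongs to $R_b$ and is at distance more than $g$ from $e$, so it must be at distance more than $\delta b$. We can therefore name three cells on the path to $e$.
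\begin{itemize}
\item The \emph{anchor} of $e$ is its ancestor at distance $\lfloor\delta b\rfloor$.
\item The \emph{milestone} of $e$ is its unique ancestor at a distance in $[g,2g)$ whose depth, within its component of the footprint, is a multiple of $g$. The path from the milestone to $e$, which has at most $2g$ cells, is the \emph{tail} of $e$.
\item The \emph{entry} of $e$ is the first cell of the tail that lies in $R_b$. It exists because $e\in R_b$.
\end{itemize}

\begin{lem}[Entries]\label{lem:entry}
Let $e$ be a deep answer of slack $b$.
\begin{enumerate}
\item The path from its anchor to its entry is present in $M_b$.
\item Its entry offers $e$ at $b$.
\item Its anchor belongs to $Z_b$.
\end{enumerate}
\end{lem}

\begin{proof}
The cells of that path above the milestone are outside $R_b$ because $e$ is deep. The remaining cells above the entry are outside $R_b$ by the choice of the entry. This proves (1).

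For (2), suppose that a cell of the tail is created or changed in a later epoch. It then lies in $R_{b+r}$. Applying (T1) with $e'=e$ and $d=2g$ gives $2r\le r+8\lambda g$, contrary to \eqref{eq:orders}. So the tail is present in $M_b[A_b]$, and $A_b$ is admissible by (P1).

Claim (3) follows from (1) and (2), since $e$ matches $q$.
\end{proof}

The \emph{shape} of the footprint is the abstract forest, with its edges labelled by pointer numbers and its deep answers marked. It does not say which cells its nodes are. A preorder traversal describes it in $O(S)$ bits, and it determines which nodes are milestones. For a milestone $a$, let $\sigma(a)$ be the least slack of a deep answer whose milestone is $a$.

\begin{lem}[Locating Milestones]\label{lem:locate}
There is a string of $O(S)$ bits that lists the values $\sigma(a)$ and has the following property. For each milestone $a$, the cell at $a$ is determined by this string, the shape, the query, and the sets $A_\beta$ with $\beta<\sigma(a)$.
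\end{lem}

\begin{proof}
From each milestone we can descend along a path of $g$ nodes. These paths are disjoint for distinct milestones, whose depths are multiples of $g$. So there are at most $S/g$ milestones.

We write one instruction per milestone, in order of non-decreasing $\sigma(a)$, and maintain a set of \emph{known} nodes, initially empty. Let $b=\sigma(a)$. Choose a deep answer of slack $b$ with milestone $a$, and let $P$ be the path from its anchor to $a$.
\begin{itemize}
\item If $P$ contains a known node, the instruction starts at such a node.
\item Otherwise the instruction is \emph{paid}. It starts at the anchor, and includes the rank of the anchor's cell in $Z_b$. By Lemma~\ref{lem:entry}(3) and (T4), this rank takes $(\lambda+2)b$ bits.
\end{itemize}
In both cases the instruction records $b$, the starting node and the node $a$, using $O(\log h)$ bits. All nodes of $P$ from the starting node down to $a$ then become known.

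To execute the instruction, we follow the edge labels in $M_b$ from the starting cell. By Lemma~\ref{lem:entry}(1) this identifies the correct cells. Both $M_b$ and $Z_b$ are determined by $q$ and the sets $A_\beta$ with $\beta<b$, and earlier instructions need no more than this.

The path of a paid instruction has at least $\delta b/2$ nodes. None was known before and all are known afterwards, so no node pays twice. Hence the ranks take $O(S)$ bits in total. The other fields take $O((S/g)\log h)=O(S)$ bits.
\end{proof}

It remains to recover the slack and level of a deep answer from its milestone. We do this by trying its tail at the start of every epoch.

\begin{defi}[Probe]
Let $e$ be a deep answer with milestone $a$, and let $b'\ge\sigma(a)$ be a slack. Starting from the cell at $a$, follow in $M_{b'}$ the pointer numbers that lead in the footprint from $a$ to the entry of $e$. The \emph{probe} of $e$ \emph{fires} at $b'$ if this walk is possible and ends in a cell offering a matching key at $b'$. Its \emph{reading} is then the least level of such a key.
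\end{defi}

\begin{lem}[Probes]\label{lem:probe}
Let $e$ be a deep answer of level $j$ and slack $b$, with milestone $a$.
\begin{enumerate}
\item Its probe fires at $b$, with a reading between $j-\Lambda$ and $j$.
\item Its probe fires at no more than $\Phi=2g(\lfloor\Lambda/r\rfloor+1)$ slacks $b'$ with $\sigma(a)\le b'\le b$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:entry}(1,2), the walk at $b$ ends in the entry, which offers $e$. The entry lies in $R_b$, so (T3) gives (1).

For (2), suppose that the probe fires at $b'\le b$. Let $c$ be the first cell of the tail that lies in $R_{b'}$. It comes no later than the entry, since $R_b\subseteq R_{b'}$. The cells before it have the same pointers in $M_{b'}$ as in $M$, so the walk passes through $c$. Thus $c$ reaches in $M_{b'}$, within distance $2g$, a cell offering a matching key at $b'$.

Let $\beta(c)$ be the largest $\beta$ with $c\in R_\beta$. By (T2),
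\[
  \beta(c)-\Lambda\le b'\le\beta(c).
\]
The tail has at most $2g$ cells $c$, and each of these intervals contains at most $\lfloor\Lambda/r\rfloor+1$ slacks.
\end{proof}

\subsection{Reconstructing the pattern}

\begin{prop}[Large Footprints]\label{prop:footprint}
There is a constant $\gamma>0$, depending only on $\Delta$ and $\eps$, with the following property. If the slacks of the block are drawn independently from $\pi$, and $q$ is uniformly random and independent of them, then
\[
  \Pr[\,S\le\gamma h\log h\,]=o(1),
\]
uniformly in the slacks of the other blocks.
\end{prop}

\begin{proof}
Let $0<\gamma\le1$ and fix $q$. Call an assignment of slacks to the block \emph{cheap} if the block is regular, $q$ is typical, and $S\le\gamma h\log h$. We describe a cheap assignment by the following data.
\begin{enumerate}
\item The shape of the footprint.
\item The level and slack of every shallow answer.
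\item The string of Lemma~\ref{lem:locate}.
\item For each deep answer $e$, three numbers: the position of its entry on its tail; the rank of $b(e)$ among the slacks at which its probe fires; and the difference between its level and the reading of its probe at $b(e)$.
\end{enumerate}

These data and $q$ determine the sets $A_b$, in increasing order of $b$. Suppose that the sets $A_\beta$ with $\beta<b$ have been found. They determine $M_b$ and the offers at $b$. By Lemma~\ref{lem:locate} we know the cell at every milestone $a$ with $\sigma(a)\le b$, so we can run the probes of the corresponding answers. Counting firings and comparing with the recorded ranks tells us which deep answers have slack $b$. The readings and the recorded differences give their levels. Item (2) supplies the rest of $A_b$.

Items (1)--(3) take $O(S)$ bits, using Lemma~\ref{lem:shallow} for item (2). By Lemma~\ref{lem:probe}, the number of possibilities per answer in item (4) is at most
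\[
  2g\cdot\Phi\cdot(\Lambda+1)=h^{1/2-2\theta+o(1)}.
\]
So there are at most $h^{C\gamma h}\cdot h^{(1/2-2\theta+o(1))h}$ cheap assignments, where $C$ depends only on $\Delta$ and $\eps$. By \eqref{eq:pi}, each has probability at most $h^{-(1/2+3\theta)h}$. Their total probability is therefore at most
\[
  h^{(C\gamma-5\theta+o(1))h},
\]
which is $o(1)$ for $\gamma=\min(1,\theta/C)$.

This holds for every $q$. By Lemmas~\ref{lem:regular} and~\ref{lem:typical}, the probability that the block is irregular or that $q$ is atypical is also $o(1)$.
\end{proof}

\section{Revisiting the Case Study}\label{sec:revisit}

We now consider all blocks together, and show that a query cannot share work between them.

\begin{lem}[Disjoint Footprints]\label{lem:disjoint}
For every pattern, the footprints of the $t$ blocks are pairwise disjoint with probability $1-o(1)$ over a uniformly random query.
\end{lem}

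\begin{proof}
A cell in two footprints reaches in $M$, within distance $\delta h$, two matching keys of different blocks. By Lemmas~\ref{lem:match}(3) and~\ref{lem:recent}, the probability that such a cell exists is at most
\[
  2^{H+r/4}\cdot2^{2\lambda\delta h}\cdot2^{-H-h/2}=2^{r/4+h/16-h/2}=o(1).\qedhere
\]
\end{proof}

\begin{thm}[Lower Bound]\label{thm:main}
Fix $\Delta$ and $0<\eps\le1/4$. For all sufficiently large $n$ and all $k$ with
\[
  \log n/\log\log n\le k\le2^{(\log n)^{1/2-\eps}},
\]
there is an instance of size at most $n$, on a catalogue graph of maximum degree $3$, with the following property. Let $U\le2^{(\log n)^{1/2-\eps}}$, and suppose that a pointer structure for queries of at most $k$ vertices either
\begin{enumerate}
\item supports insertions and deletions with amortised costs $(U,Q)$, or
\item supports insertions with worst-case costs $(U,Q)$.
\end{enumerate}
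Then $Q=\Omega(k\log\log n)$. For $k\le\log n$ the graph is a complete binary tree, and only root-to-leaf queries are needed.
\end{thm}

\begin{proof}
Take the instance of Section~\ref{sec:case}. Run the schedule of Section~\ref{sec:credit} on a random pattern, and then ask a uniformly random query.

By Proposition~\ref{prop:footprint}, the expected fraction of blocks whose footprint has at most $\gamma h\log h$ cells is $o(1)$. By Markov's inequality and Lemma~\ref{lem:disjoint}, there are a pattern and a query for which the footprints are disjoint and at least half of them have more than $\gamma h\log h$ cells.

All footprints lie in the search tree. By Lemma~\ref{lem:credit}(1), and allowing for the chain above the root,
\[
  2Q+g+1\ge\tfrac12\gamma\,th\log h .
\]
The claim follows from $th=\Theta(k)$ and $\log h=\Theta(\log\log n)$.
\end{proof}

For catalogue graphs of bounded degree, Mehlhorn and N\"aher \cite{MN90} give a pointer-machine structure of linear size with query time $O(\log n+k\log\log n)$. Its amortised update time is $O(\log\log n)$ once the position of the key is known, and $O(\log n)$ including the search for that position. Together with Theorem~\ref{thm:main} this gives the following.

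\begin{cor}[Optimal Query Cost]\label{cor:tight}
Let $k$ be as in Theorem~\ref{thm:main}. Among deterministic pointer structures with polylogarithmic amortised update cost, the optimal query cost of fully dynamic fractional cascading on graphs of bounded degree is
\[
  \Theta(\log n+k\log\log n).
\]
In particular, for root-to-leaf queries in binary trees of height $\Theta(\log n)$ it is $\Theta(\log n\log\log n)$.
\end{cor}

\section{Related Work}\label{sec:related}

Chazelle and Guibas \cite{CG86} introduced fractional cascading and first considered its dynamic version. Mehlhorn and N\"aher \cite{MN90} obtained the upper bound used above, and Dietz and Raman \cite{DR91} studied how to remove its amortisation. Mehlhorn and N\"aher also showed that the factor $\log\log n$ can be avoided when there are only insertions and costs are amortised. This is consistent with Theorem~\ref{thm:main}, whose amortised case needs deletions to build detours.

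Mehlhorn, N\"aher and Alt \cite{MNA88} proved an $\Omega(\log\log n)$ bound for the union-split-find problem, which the known structures solve once per list. That result does not add up along a path, because a structure is free to share work between lists.

The closest work is that of Afshani \cite{Afshani21}, whose bound in \eqref{eq:known} is the best earlier one known to us. It concerns worst-case queries on paths of length $O(\log n)$. Updates are polylogarithmic, and are either fully dynamic and amortised, or insertion-only and worst-case. We follow his model and his overall plan: a tree-shaped catalogue, insertions in epochs of decreasing size, and deletions used to handle amortised updates. What we add is the harmonic choice of slacks, the reconstruction argument of Section~\ref{sec:char}, and the treatment of amortised queries and longer paths.

Several other tools are standard. Counting the cells that lie near two outputs goes back to Chazelle \cite{Chazelle90}. Epochs of geometrically decreasing size are due to Fredman and Saks \cite{FS89}. Encoding arguments for dynamic lower bounds appear, for instance, in the work of P\u{a}tra\c{s}cu and Demaine \cite{PD06}. The selection of disjoint paths in Lemma~\ref{lem:shallow} is the greedy step of Vitali's covering lemma.

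Finally, credits in the analysis of algorithms are classical \cite{Tarjan85}. Kiehn and Arun-Kumar \cite{KA05} and L\"uttgen and Vogler \cite{LV06} brought them into bisimulation, and Francalanza \emph{et al.} \cite{FDH14} combined them with permissions for explicit resource management. Section~\ref{sec:credit} adapts the way the latter authors prove strict inefficiency by driving a credit down. Their paper does not consider data-structure lower bounds, and we use none of its theorems.

\section{Conclusion}\label{sec:concl}

We have shown that the dynamic fractional cascading structure of Mehlhorn and N\"aher has optimal query cost on pointer machines. Our contributions are the following.
\begin{enumerate}
\item We prove an $\Omega(k\log\log n)$ lower bound, which closes the gap in \eqref{eq:known} and extends to paths much longer than $\log n$; Theorem~\ref{thm:main} and Corollary~\ref{cor:tight}.
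\item We show that neither amortised, self-adjusting queries nor update costs as large as $2^{(\log n)^{1/2-\eps}}$ avoid this bound. The tool for the former is a schedule that exhausts the structure's credit; Lemma~\ref{lem:credit}.
\item We give an encoding argument that accounts for information passed through pointers into previously prepared memory; Lemmas~\ref{lem:shallow} and~\ref{lem:locate}, and Proposition~\ref{prop:footprint}.
\end{enumerate}

\subsection*{Future Work}

Our argument needs the uncertainty $\Lambda$ of a reading to be smaller than the typical distance between levels of equal slack. This fails when the update cost reaches $2^{\sqrt{\log n}}$, and we have not determined the trade-off from that point on. We have also not treated randomised structures. The proof relies on cells having boundedly many pointers, so the corresponding question for the word RAM is left open.

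\end{document}
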